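\documentclass[12pt]{amsart}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\I}{\sqrt{-1}}

\title{Quasi-Hodge Metrics without Mixed Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Statement}

All varieties in this note are complex. Our subject is the {\it finite distance
problem} for a smooth projective family $\pi:\X\to\Delta^\times$ of $n$-folds with
$p_g(\X_s)>0$. The Hodge bundle $\pi_*K_{\X/\Delta^\times}$ carries the $L^2$ metric,
and its first Chern form is a possibly degenerate metric $g_H$ on $\Delta^\times$, the
{\it quasi-Hodge metric}. We call $g_H$ {\it incomplete} if some path tending to $0$
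has finite length. How is this property seen in the monodromy? How is it seen in a
central fiber?

Write $s=e^{2\pi\I z}$ with $z=x+\I y$ in the upper half plane $\mathbb{H}$. Over
$\mathbb{H}$ the groups $H^n(\X_s,\mathbb{C})$ are identified with a single space $V$,
on which the monodromy $T$ acts. Some power $T^r$ is unipotent, and we put
$$
N=\frac1r\log T^r,\qquad F(z)=H^{n,0}(\X_s)\subset V,\qquad
F^n_\infty=\lim_{y\to\infty}e^{-zN}F(z).
$$
The existence of the limit will be proved in \S2. We give a short proof of the
following theorem of C.-L.~Wang \cite[Theorem 1.1]{wang2}.

\begin{theorem}\label{main}
Let $\pi:\X\to\Delta^\times$ be any smooth projective family with $p_g(\X_s)>0$.
\begin{itemize}
\item[(1)] $g_H$ is incomplete if and only if the limit $F^n_\infty$ of
$H^{n,0}(\X_s)$ is fixed pointwise by a positive power of $T$, that is,
$NF^n_\infty=0$.
\item[(2)] If $\bigcup_i X_i$ is the central fiber of a semi-stable model, then $g_H$
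is incomplete if and only if $p_g(\X_s)=\sum_i p_g(X_i)$.
\item[(3)] If $\pi$ extends to a flat projective family over $\Delta$ whose central
fiber is a variety with Gorenstein canonical singularities, then $g_H$ is incomplete.
\end{itemize}
\end{theorem}

The introduction of \cite{wang2} words (1) in terms of $H^{n,0}(\X_s)$ itself. The
precise statement proved there (Theorem 2.1) is the one above, and we explain in \S5
why the passage to the limit is needed.

The Calabi-Yau case goes back to Hayakawa \cite{hayakawa} and Wang \cite{wang1}; for
several parameters see Monnee \cite{monnee}. The proof in \cite{wang2} uses the
nilpotent orbit theorem, the polarized limiting mixed Hodge structure furnished by the
${\rm SL}_2$-orbit theorem \cite{schmid}, Deligne's mixed Hodge structure on the
central fiber, and the Clemens-Schmid sequence \cite{clemens}. Simpler proofs of
Schmid's results, by $L^2$ extension methods, are now available \cite{ss},
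\cite{fujisawa}. Along another route, Yoshikawa \cite{yoshikawa} obtained the
asymptotics of $g_H$ for a degeneration, and part (3), from Barlet's expansion of
fiber integrals and from results of Takegoshi and Mourougane-Takayama on direct images.

None of these results is used below. Beyond classical Hodge theory on the smooth
fibers, we quote the Schwarz lemma for period maps, the monodromy theorem and, for (3),
semi-stable reduction. All three are also prerequisites of the original proof. Three
direct arguments replace the rest.
\begin{itemize}
\item[I.] The limit $F^n_\infty$ exists because one subharmonic function has a
removable singularity (\S2).
\item[II.] At finite distance, $N$ preserves $F^n_\infty$ and is skew-Hermitian for a
positive definite form on it. Being nilpotent, it vanishes there (\S3).
\item[III.] Holomorphic $n$-forms on the $X_i$ extend to a closed $C^\infty$ form on
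the total space, which is of type $(n,0)$ on $\X_s$ up to an error $O(|s|^{1/4})$ in
$L^2$. Its class is therefore an invariant vector in $F^n_\infty$. Fatou's lemma shows
that there are no others (\S4).
\end{itemize}

Several ingredients are borrowed. The expansion of $g_H$ in the first half of the proof
of Theorem \ref{distance} and the deduction of (3) from (2) follow \cite{wang2}.
Extending Hodge bundles by means of growth and curvature estimates is an idea of
Griffiths-Schmid \cite{gs2} and Cornalba-Griffiths \cite{cg}; step I is a rank one
version of it. Lemma \ref{closed} belongs to the standard de Rham theory of normal
crossing varieties, cf.\ \cite{gs2}. Square integrability is used to extend sections of
the Hodge bundle as in Kawamata \cite{kawamata}, and the use of Fatou's lemma follows an
argument of Boucksom for Calabi-Yau families recorded by Tosatti \cite{tosatti}.

\section{Hodge Norms and the Limit $F^n_\infty$}

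The monodromy theorem says that $T$ is quasi-unipotent \cite[(4.5)]{schmid}, and
unipotent for a semi-stable family \cite{landman}. A base change $s=t^r$ pulls back
$g_H$, multiplies $N$ by $r$ and leaves $F^n_\infty$ unchanged. So we assume from now on
that $T=e^N$. Our convention is that sections of the cohomology bundle over
$\Delta^\times$ are the maps $v:\mathbb{H}\to V$ with $v(z+1)=Tv(z)$.

Let $p=p_g(\X_s)$ and consider the flat Hermitian form
$$
h(u,v)=\I^{\,n^2}\int_{\X_s}u\wedge\bar v
$$
on $V$. It is preserved by $T$, so $N$ is skew-Hermitian for $h$. Let $\|v\|_z$ be the
Hodge norm, that is, the $L^2$ norm of the harmonic representative for a K\"ahler metric
in the polarizing class. The Hodge decomposition is orthogonal for both $h$ and this
norm. By the Hodge-Riemann relations, $h(v,v)=\|v\|_z^2$ on $H^{n,0}$ and
$h(v,v)=-\|v\|_z^2$ on $H^{n-1,1}_{\rm prim}$. We also fix a Hermitian norm $|\cdot|$ on
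$V$ independent of $z$. The form and the norms extend to $\bigwedge^pV$, where $N$ acts
as a derivation.

We use the Schwarz lemma in the following form (\cite{gs1}, \cite[(3.17)]{schmid}):
{\it the period map $\mathbb{H}\to D$ of a polarized variation of Hodge structure is
Lipschitz from the Poincar\'e metric to an invariant metric on the period domain $D$.}
Only a crude consequence of it is needed.

\begin{lemma}\label{norm}
There is an $M$ such that for $y\ge2$ and all $v$ in $V$ or $\bigwedge^pV$,
$$
y^{-M}|v|\le\|e^{zN}v\|_z\le y^M|v|.
$$
\end{lemma}

\begin{proof}
It suffices to treat $V$, and indeed each summand of its Lefschetz decomposition, which
is a polarized variation. The real automorphism group of the polarization acts
transitively on $D$ by isometries, and $\|gv\|_{g\xi}=\|v\|_\xi$ for $\xi\in D$. Moving
$\xi$ to a base point and using the compactness of the unit sphere, we see that the
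gradient of $\xi\mapsto\log\|v\|_\xi$ is bounded independently of $\xi$ and of $v\ne0$.
Hence $z\mapsto\log\|v\|_z$ is Lipschitz, uniformly in $v$.

Since $\|e^{zN}v\|_z$ has period $1$ in $x$, we may assume that $0\le x\le1$. Then $z$
is within Poincar\'e distance $1+\log y$ of $\I$, so $\|\cdot\|_z$ and $|\cdot|$ differ
by at most a power of $y$. Finally, $e^{\pm zN}$ are polynomial in $z$.
\end{proof}

Let $\sigma(z)$ be a nowhere vanishing holomorphic section of $\bigwedge^pF(z)$, and
write $\partial=\partial/\partial z$. Then $f=h(\sigma,\sigma)=\|\sigma\|_z^2$ is the
Gram determinant of a frame of the Hodge bundle, so by definition
$$
g_H=G\,|dz|^2,\qquad
G=-\partial\bar\partial\log f=\frac{|\partial f|^2-f\,\partial\bar\partial f}{f^2}.
$$
Here $\partial f=h(\sigma',\sigma)$ and $\partial\bar\partial f=h(\sigma',\sigma')$. We
recall Griffiths' curvature computation \cite{griffiths}. By transversality,
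$\sigma'=\lambda\sigma+\nu$ with
$\nu\in\bigwedge^{p-1}H^{n,0}\wedge H^{n-1,1}_{\rm prim}$. Thus $\partial f=\lambda f$
and $\partial\bar\partial f=|\lambda|^2f-\|\nu\|_z^2$, which gives
\begin{equation}\label{curv}
G=\frac{\|\nu\|_z^2}{f}\ge0,\qquad \|\sigma'\|_z^2=fG+\frac{|\partial f|^2}{f}.
\end{equation}

\begin{proposition}\label{limit}
The map $\Psi(s)=e^{-zN}F(z)$ from $\Delta^\times$ to the Grassmannian of $p$-planes in
$V$ extends holomorphically over $0$. In particular $F^n_\infty=\Psi(0)$ exists.
\end{proposition}

\begin{proof}
Holomorphic line bundles on $\Delta^\times$ are trivial, so $\Psi$ has a nowhere
vanishing holomorphic Pl\"ucker vector $u:\Delta^\times\to\bigwedge^pV$. Take
$\sigma=e^{zN}u(s)$. Then $f$ is a function of $s$, and by \eqref{curv}
$$
\varphi=\log|u|^2+(-\log f)
$$
is a sum of two subharmonic functions on $\Delta^\times$. By Lemma \ref{norm},
$\varphi\le2M\log y=o(-\log|s|)$ near $0$, so $\varphi$ extends subharmonically over
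$0$. Its Riesz measure is therefore finite on $0<|s|<1/2$, and hence so is the Riesz
measure $\mu$ of $\log|u|$.

On this punctured disk, $\log|u|$ differs from the potential
$\int\log|s-t|\,d\mu(t)\le0$ by a harmonic function, which we write as
${\rm Re}\,g+c\log|s|$ with $g$ holomorphic. For an integer $m\ge-c$, the vector
$s^me^{-g}u$ is then bounded, so it is holomorphic at $0$. Dividing by a power of $s$,
we obtain a Pl\"ucker vector for $\Psi$ which is holomorphic and non-zero at $0$.
\end{proof}

\section{The Metric $g_H$ near the Puncture}

The next theorem is part (1) of Theorem \ref{main}. It does not require the family to
extend over $\Delta$.

\begin{theorem}\label{distance}
$g_H$ is incomplete if and only if $NF^n_\infty=0$.
\end{theorem}

\begin{proof}
Let $u(s)$ be a holomorphic Pl\"ucker vector for $\Psi$ near $0$ with $u_0=u(0)\ne0$,
and put
$$
\sigma=e^{zN}u(s),\qquad \sigma_0=e^{zN}u_0,\qquad P=h(\sigma_0,\sigma_0).
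$$
Since $e^{xN}$ preserves $h$, $P$ is a real polynomial in $y$ alone. As $G$ is periodic
in $x$, we work in the strip $0\le x\le1$. Write $a\approx b$ if
$a-b=O(y^me^{-2\pi y})$ there for some $m$, as $y\to\infty$.

From $\sigma\approx\sigma_0$ and $\sigma'\approx\sigma_0'$ we get $f\approx P$,
$\partial f\approx\partial P$ and
$\partial\bar\partial f\approx\partial\bar\partial P$. By Lemma \ref{norm},
$f\ge y^{-2M}|u|^2$, so $P$ is positive for large $y$. Therefore
$$
G\approx\frac{P'^2-PP''}{4P^2}.
$$
If $d=\deg P>0$, then $G\sim d/(4y^2)$ uniformly in $x$, and every path to the puncture
has infinite length. If $P$ is constant, then $G\approx0$ and vertical rays have finite
length. It remains to show that $P$ is constant exactly when $NF^n_\infty=0$.

If $NF^n_\infty=0$, then $\sigma_0=u_0$ and $P$ is constant. Conversely, let $P$ be
constant. Then $G\approx0$ and $\partial f\approx0$, so $\|\sigma'\|_z^2\approx0$ by
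\eqref{curv}. But
$$
\sigma'=e^{zN}\big(Nu(s)+2\pi\I\,s\,u'(s)\big),
$$
so Lemma \ref{norm} gives $Nu_0=0$ on letting $y\to\infty$.

This has two consequences. First, every $e^{tN}$ fixes $u_0$, so $N$ preserves
$F^n_\infty$. Second, $\sigma\approx u_0$, so the spaces $F(z)$ themselves converge to
$F^n_\infty$, and $h$ is semi-positive on $F^n_\infty$. Its Gram determinant there is
$h(u_0,u_0)=P\ne0$, so it is positive definite. Thus $N|_{F^n_\infty}$ is skew-Hermitian
for an inner product, hence diagonalizable. Since it is also nilpotent, it is zero.
\end{proof}

\section{The Case of Semi-stable Degenerations}

Now let $\pi:\X\to\Delta$ be semi-stable: $\X$ is smooth, $\pi$ is projective and is
smooth over $\Delta^\times$, and $\X_0=\sum_iX_i$ is a reduced simple normal crossing
divisor. We shrink $\Delta$ freely. Each point of $\X_0$ is the center of a chart,
containing the closed unit polydisk, with coordinates $w_0,\dots,w_n$ in which
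$$
s=w_0\cdots w_k.
$$
Since $g_H$, $N$ and $F^n_\infty$ do not depend on the polarization, we may compute
Hodge norms with the restrictions of one K\"ahler metric on $\X$ in a relatively ample
class. Put
$$
W=\bigoplus\nolimits_iH^0(X_i,K_{X_i}),
$$
and call a $C^\infty$ form on an open subset of $\X$ {\it null} if its pull-back to
every $X_i$ is zero.

\begin{lemma}\label{closed}
For every $(\alpha_i)\in W$ there is a closed $C^\infty$ $n$-form $\beta$ near $\X_0$
whose pull-back to each $X_i$ is $\alpha_i$.
\end{lemma}

\begin{proof}
In a chart, number the components so that $X_j=\{w_j=0\}$ for $0\le j\le k$, and let
$q_j$ be the coordinate projection onto $X_j$. The form $q_j^*\alpha_j$ is divisible by
$dw_l$ for every $l\ne j$, so $\sum_jq_j^*\alpha_j$ has the required pull-backs. A
partition of unity gives a form $\beta_0$ near $\X_0$ with the required pull-backs.
Since $d\alpha_i=0$, the form $d\beta_0$ is null.

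The null forms make up a bounded complex of fine sheaves. It is exact at each point of
$\X_0$. Indeed, the radial homotopy of the Poincar\'e lemma preserves the coordinate
hyperplanes, and in degree zero a null constant is zero. Hence the complex of its
sections over $\X_0$, that is, of germs along $\X_0$, is exact. So $d\beta_0=d\gamma$
near $\X_0$ with $\gamma$ null, and we take $\beta=\beta_0-\gamma$.
\end{proof}

\begin{lemma}\label{small}
If $\eta$ is a null form near $\X_0$, then its pull-back $\eta_s$ to $\X_s$ satisfies
$\|\eta_s\|_{L^2}=O(|s|^{1/4})$.
\end{lemma}

\begin{proof}
Finitely many unit polydisks as above cover $\X_s$ for all small $s$. By symmetry it is
enough to consider, in one of them, the part of $\X_s$ where $|w_0|\le|w_j|$ for
$1\le j\le k$. This is a piece of the graph $w_0=s/(w_1\cdots w_k)$. Put
$\rho=|w_1\cdots w_k|$, with $\rho=1$ if $k=0$, and $\tau=\min(1,|s|/\rho^2)$. On this
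piece,
$$
|w_0|\le\tau,\qquad
\Big|\frac{\partial w_0}{\partial w_j}\Big|=\Big|\frac{w_0}{w_j}\Big|\le\tau
\quad(1\le j\le k).
$$
In particular the induced metric is uniformly comparable to the Euclidean metric in
$w_1,\dots,w_n$. Since $\eta$ is null, each of its terms either contains $dw_0$ or
$d\bar w_0$, or has a coefficient which is $O(|w_0|)$. So
$$
|\eta_s|^2\le C\tau^2\le C\tau^{1/2}\le\frac{C\,|s|^{1/2}}{|w_1\cdots w_k|},
$$
and $1/|w_1\cdots w_k|$ is integrable on the unit polydisk of $\mathbb{C}^n$.
\end{proof}

The following formula is usually obtained from the Clemens-Schmid sequence. Since
$\dim F^n_\infty=p_g(\X_s)$, it combines with Theorem \ref{distance} to give part (2) of
Theorem \ref{main}.

\begin{theorem}\label{genus}
For a semi-stable degeneration,
$$
\dim\,(F^n_\infty\cap\ker N)=\sum\nolimits_ip_g(X_i).
$$
\end{theorem}

\begin{proof}
We first prove the inequality $\ge$. Given $(\alpha_i)\in W$, take $\beta$ as in Lemma
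\ref{closed}. Since $\beta$ is closed on the total space, its class $v\in V$ on $\X_s$
is flat and single-valued, so $Nv=0$. The form $\eta=\beta-\beta^{n,0}$ is null, because
the $\alpha_i$ have type $(n,0)$. Harmonic projection on $\X_s$ preserves types and does
not increase $L^2$ norms. So the $(n,0)$-component $v(z)\in F(z)$ of $v$ satisfies
$$
\|v-v(z)\|_z\le\|\eta_s\|_{L^2}=O(|s|^{1/4}).
$$
As $e^{zN}v=v$, Lemma \ref{norm} gives $|v-e^{-zN}v(z)|=O(y^M|s|^{1/4})\to0$. Since
$e^{-zN}v(z)\in\Psi(s)$, we conclude that $v\in F^n_\infty\cap\ker N$.

Let $\tilde\beta$ and $\tilde v$ arise in the same way from $(\tilde\alpha_i)\in W$. The
cycle $\X_s$ is homologous to $\sum_iX_i$ and $\beta\wedge\overline{\tilde\beta}$ is
closed, so
$$
h(v,\tilde v)=\sum\nolimits_i\I^{\,n^2}\int_{X_i}\alpha_i\wedge\overline{\tilde\alpha_i}.
$$
Thus an orthonormal basis of $W$ yields $h$-orthonormal, hence independent, vectors in
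$F^n_\infty\cap\ker N$.

For the inequality $\le$ we construct a linear injection $F^n_\infty\cap\ker N\to W$.
Using a holomorphic frame of $\Psi$ near $0$, extend each $a\in F^n_\infty\cap\ker N$ to
a holomorphic section $A(s)\in\Psi(s)$, linearly in $a$. Then $\omega_s=e^{zN}A(s)$ is a
holomorphic section of the Hodge bundle over $\Delta^\times$, so
$\Omega=ds\wedge\omega_s$ is a holomorphic $(n+1)$-form on $\X\setminus\X_0$. Since
$Na=0$ we have $\omega_s\approx a$, so $\|\omega_s\|_z^2=h(\omega_s,\omega_s)$ is
bounded. By Fubini's theorem $\Omega$ is square integrable, and therefore extends
holomorphically over $\X_0$.

Along the smooth locus of $\X_0$ the map $\pi$ is a submersion. There $\omega_s$
converges locally uniformly to the holomorphic $n$-form
$\omega_0=(\Omega/ds)|_{\X_0}$, which is square integrable by Fatou's lemma. So
$\omega_0$ extends holomorphically over each $X_i$ and defines an element of $W$,
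depending linearly on $a$.

Suppose that $\omega_0=0$. Then $\Omega$ vanishes along the reduced divisor $\X_0$, so
$\Omega/s$ is holomorphic. Since $1/|s|=1/|w_0\cdots w_k|$ is locally integrable on
$\X$, the integral of $|s|^{-1}|\Omega/s|^2$ near $\X_0$ is finite. By Fubini's theorem
again,
$$
\int_{0<|s|<\varepsilon}|s|^{-3}\,\|\omega_s\|_z^2\;\I\,ds\wedge d\bar s<\infty.
$$
But $\|\omega_s\|_z\ge y^{-M}|A(s)|$ by Lemma \ref{norm}, so this integral diverges
unless $a=A(0)=0$.
\end{proof}

Part (3) of Theorem \ref{main} is now a matter of semi-continuity.

\begin{corollary}\label{canonical}
Let $\X\to\Delta$ be flat and projective, and smooth over $\Delta^\times$ with
$p_g(\X_s)>0$. If $\X_0$ is a variety with Gorenstein canonical singularities, then
$g_H$ is incomplete.
\end{corollary}

\begin{proof}
A finite base change does not alter $\X_0$. By semi-stable reduction \cite{kkms} we may
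therefore assume that there is a projective modification $\X'\to\X$, isomorphic over
$\Delta^\times$, such that $\X'\to\Delta$ is semi-stable. Let $\X'_0=\sum_iX_i$. Since
$\X$ is smooth along the smooth locus of $\X_0$, the modification is an isomorphism over
a general point of $\X_0$. So one component, say $X_1$, is a resolution of $\X_0$. As
the singularities are canonical, sections of $K_{\X_0}$ pull back to holomorphic forms
on $X_1$. By semi-continuity and Serre duality,
$$
p_g(\X_s)=h^n(\mathscr{O}_{\X_s})\le h^n(\mathscr{O}_{\X_0})=h^0(K_{\X_0})
\le\sum\nolimits_ip_g(X_i).
$$
Theorem \ref{genus} now forces $F^n_\infty\subset\ker N$, and Theorem \ref{distance}
applies.
\end{proof}

\section{Remarks on Invariant Cycles}

If a power of $T$ fixes $H^{n,0}(\X_s)$ pointwise for all $s\ne0$, then $NF^n_\infty=0$
by continuity, and $g_H$ is incomplete. In the other direction, the proof of Theorem
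\ref{distance} shows that at finite distance $H^{n,0}(\X_s)$ converges, without any
twist by $e^{-zN}$, to a space of $T^r$-invariant classes.

The classes in $H^{n,0}(\X_s)$ need not be invariant before the limit is taken. Consider
quintic threefolds acquiring one node, with smooth total space. By Corollary
\ref{canonical} the distance is finite. Near the node we have $s=w_0^2+\cdots+w_3^2$,
and a generator $\Omega=ds\wedge\omega_s$ of $K_\X$ has the form
$\phi\,dw_0\wedge\cdots\wedge dw_3$ with $\phi(0)\ne0$. For $s>0$ the vanishing cycle
$\delta$ bounds the real $4$-ball $B_s$ of radius $\sqrt s$, so
$$
\int_\delta\omega_s=\frac{d}{ds}\int_{B_s}\Omega=\pi^2\phi(0)\,s+O(s^2).
$$
This is non-zero for small $s$. In particular the Poincar\'e dual $\delta^\vee$ is
non-zero, and the Picard-Lefschetz formula gives
$$
T^r\omega_s-\omega_s=\pm\,r\Big(\int_\delta\omega_s\Big)\delta^\vee\ne0
\qquad\mbox{for every } r\ge1.
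$$
The invariance in Theorem \ref{main} (1) must therefore be understood in the limit, as
it is in \cite[Theorem 2.1]{wang2}.

\end{document}
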